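\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\arcsinh}{\mathrm{arcsinh}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Fixed point free involutions: dimension, curvature and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The displacement of a fixed point free involution on a surface of even genus is conjecturally bounded in terms of the area as on the round sphere. We prove that this conjecture, and Gromov's filling volume conjecture in every dimension, follow from any systolic inequality for $\RP^n$ which is sharp up to a subexponential factor. We also show that the conjecture is equivalent to its negatively curved case, and that the largest displacement on a hyperbolic surface of even genus $g$ has order $\sqrt g$, even among hyperelliptic surfaces.
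\end{abstract}
\maketitle

\section{Introduction}

Let $\tau$ be an isometric involution without fixed points of a Riemannian manifold $S$, and let $\delta(S)=\min_p d(p,\tau(p))$ be its displacement. Gromov \cite{gr83} conjectured that among orientable manifolds which fill the round sphere without shortening its distances, the hemisphere has the least volume. For the circle this is the filling area conjecture, and it is a consequence of the following statement from \cite{bcik}.

\medskip
\noindent{\bf Conjecture}\hspace{0.3cm} If $S$ is a closed orientable Riemannian surface of even genus with a fixed point free isometric involution, then
\begin{equation}\label{eqn:conj}
\frac{\delta(S)^2}{\area(S)}\leq\frac{\pi}{4}.
\end{equation}

Let $\Sigma$ be the supremum of the left hand side. The conjecture holds for the sphere \cite{pu} and for hyperelliptic surfaces \cite{bcik}, and $\Sigma\leq 1$ by \cite{ivka}. Parlier \cite{pa} showed that there is no such bound in odd genus, and found the optimal bound for hyperbolic surfaces of genus $2$. Recent lower bounds on the filling area of the circle can be found in \cite{clz} and \cite{zu}.

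We do not prove the conjecture, nor do we improve the bound on $\Sigma$. The first main result is a reduction: it suffices to prove a non-sharp inequality in high dimension. Set
$$
s_n=\inf\left\{\frac{\vol(\RP^n,h)}{\vol(\RP^n,h_0)}\ \Big|\ \sys(\RP^n,h)\geq\pi\right\},
$$
where $h$ ranges over Riemannian metrics and $h_0$ has curvature $1$. Pu's theorem states that $s_2=1$. The optimality of the round metric in dimension $n$ is the equality $s_n=1$.

\begin{theorem}\label{thm:dim}
Exactly one of the following statements is true.
\begin{enumerate}
\item For all $n\geq2$, we have $s_n=1$ and the hemisphere is an orientable filling of $\Sp^{n-1}$ of least volume. Furthermore $\Sigma=\pi/4$.
\item There is a $c<1$ such that $s_n\leq c^n$ for all large $n$.
\end{enumerate}
In addition, $s_n\leq\left(\frac{\pi}{4\Sigma}\right)^{\lfloor n/3\rfloor}$ for all $n\geq3$.
\end{theorem}

Thus an estimate $s_n\geq e^{-o(n)}$ along any sequence of dimensions would settle all of these problems with their sharp constants. Conversely, a counterexample to \eqref{eqn:conj}, of any genus, would show that the round $\RP^n$ is not optimal for any $n\geq3$. The proof is an instance of the tensor power trick, with the spherical join as the product. It relies on a theorem of Babenko to return from singular spaces to $\RP^n$.

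One might hope that the conjecture becomes easier in negative curvature, since the expected extremal surface is the sphere. The second result shows that it does not.

\begin{theorem}\label{thm:curv}
The supremum of $\delta(S)^2/\area(S)$ over surfaces of even genus with a smooth metric of negative curvature is equal to $\Sigma$.
\end{theorem}

Finally we turn to hyperbolic surfaces, the setting of \cite{pa}. The bounds above read $\delta(S)\leq2\sqrt{\pi(g-1)}$ in general, and $\delta(S)\leq\pi\sqrt{g-1}$ if $S$ is hyperelliptic. Both have the right order of growth.

\begin{theorem}\label{thm:hyp}
For any even $g\geq2$, there is a hyperelliptic hyperbolic surface $S$ of genus $g$ with a fixed point free involution such that
$$
\delta(S)>2\,\arcsinh(1)\,\big(\sqrt{g-1}-2\big).
$$
\end{theorem}

Here $2\,\arcsinh(1)=1.76\ldots$, to be compared with $\pi$. The idea of reaching lengths of order $\sqrt g$ with a grid of cusps is due to Buser \cite{bu}. It was applied to spheres and hyperelliptic surfaces by Balacheff and Parlier \cite{bapa} in their study of Bers' constants.

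\section{Definitions, notations and preliminaries}

All involutions denoted $\tau$ are isometric and have no fixed points. On a length space, the displacement $\delta$ is the infimum of the lengths of paths joining a point to its image. The unit sphere $\Sp^n$ carries the antipodal involution. A map $\varphi$ to $\Sp^n$ is called {\it odd} if $\varphi\circ\tau=-\varphi$.

A {\it pseudomanifold} of dimension $n$ is a finite simplicial complex which is the union of its $n$-simplices, in which each $(n-1)$-simplex lies in exactly two $n$-simplices, and in which any two $n$-simplices can be joined by a chain of adjacent ones.

For $n\geq1$, an {\it antipodal $n$-complex} is an oriented $n$-dimensional pseudomanifold $X$, with a piecewise smooth Riemannian metric and a simplicial involution $\tau$, which admits an odd map $X\to\Sp^n$ of odd degree. We also count $\Sp^0$ as an antipodal $0$-complex, of volume $2$ and infinite displacement. Set
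$$
v_n=\inf\left\{\frac{\vol(X)}{\vol(\Sp^n)}\ \Big|\ X\text{ is an antipodal $n$-complex with }\delta(X)\geq\pi\right\}.
$$
Clearly $v_0=1$, and $v_n\leq s_n\leq1$ for $n\geq2$.

The value of $v_n$ is unchanged if one only allows piecewise spherical metrics. To see this, take a fine invariant subdivision whose simplices are uniformly non-degenerate. Replace each simplex by the spherical simplex whose edges are $1+\varepsilon$ times as long. For a fine enough subdivision, lengths do not decrease and the volume is multiplied by at most $(1+2\varepsilon)^n$.

We shall use the following theorem of Babenko \cite{ba} (see also \cite{br} and \cite{baba}). For a map $f:Y\to K(G,1)$, let $\sys_f(Y)$ be the least length of a loop whose image is not contractible.

\begin{theorem}\label{thm:bab}
Let $M$ be a closed connected oriented manifold of dimension $n\geq3$, with fundamental group $G$ and classifying map $f_0:M\to K(G,1)$. Let $Y$ be an oriented $n$-dimensional pseudomanifold with a piecewise smooth metric. Let $f:Y\to K(G,1)$ satisfy $f_*[Y]=(f_0)_*[M]\neq0$ in $H_n(G;\ZZ)$. Then
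$$
\inf_h\frac{\vol(M,h)}{\sys(M,h)^n}\leq\frac{\vol(Y)}{\sys_f(Y)^n},
$$
where $h$ ranges over Riemannian metrics on $M$.
\end{theorem}

\section{The general case}

We begin by relating $v_n$ to the three problems in Theorem \ref{thm:dim}. The first two parts of the next proposition are the usual reductions (compare \cite{gr83} and \cite{bcik}).

\begin{proposition}\label{prop:compare}
The following statements are true.
\begin{enumerate}
\item $v_2\leq\pi/(4\Sigma)$.
\item Let $M$ be a compact connected orientable Riemannian $n$-manifold, $n\geq2$, whose boundary, with the distance of $M$, is isometric to $\Sp^{n-1}$. Then $\vol(M)\geq\frac12v_n\vol(\Sp^n)$.
\item $s_n=v_n$ for all odd $n\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $S$ have even genus $g$. The quotient $N=S/\tau$ has odd Euler characteristic $1-g$. It is therefore non-orientable, and $S$ is its orientation cover. This cover is classified by a map $N\to\RP^2$, whose degree modulo $2$ is
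$$
w_1^2[N]=\chi(N)=1\pmod 2.
$$
The lift $S\to\Sp^2$ is odd and of odd degree. Rescaling so that $\delta(S)=\pi$, we obtain $4\pi v_2\leq\area(S)$. This gives $\delta(S)^2/\area(S)\leq\pi/(4v_2)$.

(2) Paste two copies $M_1$ and $M_2$ of $M$ along their boundaries by the antipodal map. The result $X$ is orientable. It has an involution $\tau$ which exchanges the copies and is antipodal on the common boundary. Extend the identity of $\Sp^{n-1}$ to a map from $M_1$ to the upper hemisphere, and then to an odd map on $X$. This map has degree $\pm1$.

Consider a path from $p\in M_1$ to $\tau(p)$. Let $a$ and $b$ be its first and last points on $\Sp^{n-1}$. Neither copy shortens distances between boundary points, so the part of the path between $a$ and $b$ has length at least $d(a,b)$. The image under $\tau$ of the final part, followed by the initial part, joins $-b$ to $a$ in $M_1$. The total length is thus at least $d(a,b)+d(-b,a)=\pi$. Hence $\delta(X)\geq\pi$, and $2\vol(M)\geq v_n\vol(\Sp^n)$.

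(3) Let $X$ be an antipodal $n$-complex with $\delta(X)\geq\pi$ and odd map $\varphi$. Since $n$ is odd and $\deg\varphi\neq0$, the involution preserves orientation. After subdivision, $Y=X/\tau$ is an oriented pseudomanifold, and $\varphi$ induces a map $Y\to\RP^n$ of odd degree. The composition $f:Y\to\RP^\infty$ sends $[Y]$ to the non-zero element of $H_n(\RP^\infty;\ZZ)=\ZZ/2$, which is also the class of $\RP^n$.

A loop in $Y$ has non-contractible image exactly when it lifts to a path from a point to its image under $\tau$. Thus $\sys_f(Y)\geq\pi$, and Theorem \ref{thm:bab} gives $s_n\leq\vol(X)/\vol(\Sp^n)$. It follows that $s_n\leq v_n$, and the reverse inequality has already been noted.
\end{proof}

The key point is that these constants behave well under joins.

\begin{proposition}\label{prop:join}
For all $p,q\geq0$ we have $v_{p+q+1}\leq v_pv_q$. For all $n\geq2$ we have $s_{n+1}\leq s_n$.
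\end{proposition}

\begin{proof}
Let $X$ and $Y$ be piecewise spherical antipodal complexes of dimensions $p$ and $q$, both of displacement at least $\pi$. Endow the join $X*Y$ with the spherical join metric (see \cite[I.5]{bh}),
$$
dt^2+\cos^2t\,h_X+\sin^2t\,h_Y,\qquad 0\leq t\leq\pi/2.
$$
The join of two spherical simplices is a spherical simplex, so $X*Y$ is a piecewise spherical oriented pseudomanifold. The two involutions define a fixed point free involution on it. The join of the two odd maps is an odd map to $\Sp^p*\Sp^q=\Sp^{p+q+1}$, and its degree is the product of the two degrees. So $X*Y$ is an antipodal complex. Its volume is
$$
\vol(X)\vol(Y)\int_0^{\pi/2}\cos^pt\,\sin^qt\,dt.
$$
The same formula holds for round spheres, and therefore
\begin{equation}\label{eqn:vol}
\frac{\vol(X*Y)}{\vol(\Sp^{p+q+1})}=\frac{\vol(X)}{\vol(\Sp^p)}\cdot\frac{\vol(Y)}{\vol(\Sp^q)}.
\end{equation}

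It remains to show that $\delta(X*Y)\geq\pi$. Let $C(X)$ be the Euclidean cone over $X$, with metric $dr^2+r^2h_X$. Then $C(X*Y)$ is the Riemannian product $C(X)\times C(Y)$.

Any path in $C(X)$ from $(a,x)$ to $(a,\tau(x))$ has length at least $2a$. This is clear if the path meets the apex. Otherwise its projection to $X$ has length at least $\pi$. Developing the cone over this projection into the plane, one sees that the path crosses a sector of angle at least $\pi$, which gives the bound. The same holds in $C(Y)$.

A point $z\in X*Y$ corresponds to a pair $((a,x),(b,y))$ with $a^2+b^2=1$. By Minkowski's inequality, any path from $z$ to $\tau(z)$ in the product has length at least $\sqrt{4a^2+4b^2}=2$. Now suppose that $z$ and $\tau(z)$ are joined in $X*Y$ by a path of length $\ell<\pi$. The cone over this path develops onto a plane sector of angle $\ell$. The chord of this sector gives a path from $z$ to $\tau(z)$ of length $2\sin(\ell/2)<2$, a contradiction. This proves the first statement.

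For the second, let $X$ be $\Sp^n$ with a smooth antipodally invariant metric of displacement at least $\pi$, and let $Y=\Sp^0$. The argument above gives an invariant metric $h$ on $\Sp^{n+1}$ with $\delta\geq\pi$, whose volume is given by \eqref{eqn:vol}. This metric is smooth away from the two poles, and $h\leq Ch_0$ for some constant $C$.

Let $\psi$ be an invariant cutoff function which equals $1$ near the poles and has small support. The metric $(1-\psi)h+C\psi h_0$ is smooth and at least as large as $h$. Its volume is as close to that of $h$ as we like. Hence $s_{n+1}\leq s_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The two statements are clearly incompatible. If $v_n=1$ for all $n$, then (1) follows from the inequalities $v_n\leq s_n\leq1$ and from Proposition \ref{prop:compare}.

Suppose instead that $v_k<1$ for some $k\geq1$. Join as many $k$-dimensional complexes as possible, and complete the dimension with copies of $\Sp^0$. Proposition \ref{prop:join} gives
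$$
v_n\leq v_k^{\lfloor (n+1)/(k+1)\rfloor}\quad\text{for all }n.
$$
For odd $n\geq3$ we have $s_n=v_n$, and for even $n\geq4$ we have $s_n\leq s_{n-1}=v_{n-1}$. In both cases
$$
s_n\leq v_k^{\lfloor n/(k+1)\rfloor},
$$
which proves (2).

This last inequality holds whatever the value of $v_k$. With $k=2$ and part (1) of Proposition \ref{prop:compare}, it gives the final assertion.
\end{proof}

We now turn to curvature. The following lemma allows us to modify a surface in small regions.

\begin{lemma}\label{lem:local}
Let $S$ and $S'$ be two surfaces with involutions. Suppose that they agree, as do the involutions, outside of $k$ disjoint closed connected regions, none of which is invariant. If these regions have diameter at most $\eta$ in $S$, then $\delta(S')\geq\delta(S)-k\eta$.
\end{lemma}

\begin{proof}
Collapse each region to a point. Both surfaces give the same length space $Z$, with a fixed point free involution, and $\delta(Z)\leq\delta(S')$. A path in $Z$ from a point to its image can be shortened so that it meets each collapsed point at most once. It then gives a path in $S$ from a point to its image, by adding at most $k$ arcs of length at most $\eta$. If the path starts at a collapsed point, one uses any point of the corresponding region and its image as end points.
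\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Let $S$ be of even genus. We modify it in four steps, each of which changes the area by an arbitrarily small amount and lowers the displacement by an arbitrarily small amount.

First, triangulate $S/\tau$ finely and replace each triangle by the Euclidean one with the same side lengths. We may thus suppose that $S$ is flat with finitely many cone points.

Second, we remove the cone points of angle less than $2\pi$. They come in pairs $p_i,\tau(p_i)$, with $1\leq i\leq m$. Choose $\eta$ so small that the balls of radius $4\eta$ around these points are disjoint flat cones. On a ray issued from $p_i$, cut along the segments $[0,\eta]$ and $[2\eta,3\eta]$. Paste the left bank of each slit to the right bank of the other, by translation along the ray. This is the standard slit construction, and it adds an orientable handle.

If $\theta$ is the angle at $p_i$, the two resulting cone points have angles $\theta+2\pi$ and $4\pi$. Perform the symmetric operation at $\tau(p_i)$. The new surface has a fixed point free involution, and its genus has increased by $2m$, so it is still even. The area is unchanged. By Lemma \ref{lem:local}, the displacement has decreased by at most $12m\eta$.

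Third, we smooth the cone points. Each now has an angle $2\pi a$ with $a>1$. Replace a small disk around it, equivariantly, by a disk with metric $dr^2+F(r)^2d\phi^2$. Here $F$ is smooth and convex, equal to $r$ near $0$, and affine of slope $a$ near the boundary. The curvature $-F''/F$ is non-positive, and Lemma \ref{lem:local} applies again. We obtain a smooth invariant metric $h_1$ of non-positive curvature. We may suppose that the genus is at least $2$, since a metric of non-positive curvature does not exist on the sphere.

Fourth, let $h_2$ be a small multiple of the hyperbolic metric conformal to $h_1$. It is invariant by uniqueness. Write locally $h_i=\lambda_i|dz|^2$. Then
$$
(\lambda_1+\lambda_2)\,\Delta\log(\lambda_1+\lambda_2)\geq\lambda_1\Delta\log\lambda_1+\lambda_2\Delta\log\lambda_2>0.
$$
So $h_1+h_2$ has negative curvature. Its displacement is at least that of $h_1$, and its area is arbitrarily close to that of $h_1$.
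\end{proof}

\section{The case of hyperbolic surfaces}

We first construct a sphere with cusps and large displacement. We then open the cusps into handles.

Let $Q$ be the regular ideal quadrilateral, with sides labeled left, right, top and bottom. Its opposite sides are at distance $w=2\,\arcsinh(1)$. Let $d_L$ and $d_R$ be the distances to the left and right sides, and set
$$
u=\frac12+\frac{\min(d_L,w)-\min(d_R,w)}{2w}.
$$
This function is $1/w$-Lipschitz, and it equals $0$ on the left side and $1$ on the right side. It is invariant under the reflection exchanging top and bottom. The reflection exchanging left and right sends it to $1-u$. Let $u'$ be the analogous function which equals $0$ on the bottom side and $1$ on the top side.

\begin{lemma}\label{lem:cusp}
Let $n\geq1$ be odd. There is a complete hyperbolic sphere $X$ with $2n^2+2$ cusps, with two commuting isometric involutions $\tau$ and $J$, such that:
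\begin{enumerate}
\item $\tau$ reverses orientation, has no fixed points, and $\delta(X)\geq nw$;
\item $J$ preserves orientation and has two fixed points in $X$;
\item the group generated by $\tau$ and $J$ acts freely on the cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
Take copies $Q_{i,j}$ of $Q$, with $i\in\ZZ/2n$ and $0\leq j\leq n-1$. Paste them as the squares of a cylinder with $2n$ columns and $n$ rows, always matching the midpoints of the sides. Close the top of the cylinder by pasting the top side of $Q_{i,n-1}$ to that of $Q_{-1-i,n-1}$, exchanging left and right. Close the bottom by the same rule. We refer to the sides pasted in these last two operations as the {\it seams}.

All shears vanish, so the result $X$ is a complete hyperbolic sphere with cusps. Its area is $4\pi n^2$, so it has $2n^2+2$ cusps.

Let $J$ send $Q_{i,j}$ to $Q_{i+n,j}$ by the identity of $Q$. Let $\tau$ send $Q_{i,j}$ to $Q_{i+n,n-1-j}$ by the reflection exchanging top and bottom. Both maps respect the pasting, they commute, and they extend to the compact sphere $\bar X$. The map $\tau$ has no fixed points on $\bar X$, since it rotates the cylinder by half a turn and exchanges its two ends.

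Since $n$ is odd, the congruence $i+n\equiv-1-i \pmod{2n}$ has a solution. So $J$ fixes the midpoint of one side in each of the two seams. A conformal involution of the sphere has only two fixed points, so $J$ fixes no cusp. The fixed circle of the reflection $\tau J$ is the horizontal midline of the middle row, and it contains no cusp either. This proves (2) and (3).

On $Q_{i,j}$ define
$$
x=i+u\in{\mathbb R}/2n\ZZ,\qquad y=j+u'-\frac n2.
$$
By the symmetries of $u$ and $u'$, the function $y$ is continuous on $X$, and $x$ is continuous away from the seams. Both are locally $1/w$-Lipschitz there. Furthermore $x\circ\tau=x+n$ and $y\circ\tau=-y$, and $y=\pm n/2$ on the seams.

Consider a path from $p$ to $\tau(p)$. If it avoids the seams, then $x$ varies by at least $n$ along it. Otherwise $y$ goes from $y(p)$ to $\pm n/2$ and then to $-y(p)$, so it varies by at least $n$. In both cases the length is at least $nw$.
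\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $n$ be the largest odd integer with $n^2+1\leq g$, so that $n>\sqrt{g-1}-2$. Take the surface of Lemma \ref{lem:cusp} and remove $(g-n^2-1)/2$ further free orbits of the group generated by $\tau$ and $J$. Endow the result with its complete hyperbolic metric, and still call it $X$. It has $2g$ cusps. By the Schwarz--Pick lemma the metric has only increased, so $\delta(X)\geq nw$.

The quotient $\bar X/J$ is a sphere. On it, the map $\bar X\to\bar X/J$ has two branch values, and the cusps give $g$ further points $b_1,\ldots,b_g$. The involution $\bar\tau$ induced by $\tau$ permutes the $b_i$ and fixes none of them.

For small $t>0$, replace each $b_i$ by two distinct points which tend to $b_i$ as $t\to0$, in such a way that the configuration is invariant under $\bar\tau$. Let $S_t$ be the double cover of the sphere branched over these $2g$ points and over the two original branch values. It is a hyperelliptic surface of genus $g$.

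Outside of small disks around the $b_i$, this cover coincides with $\bar X\to\bar X/J$. Each disk lifts to an annulus in $S_t$. One of the two lifts of $\bar\tau$ to $S_t$ agrees with $\tau$ outside of the annuli, and we denote it $\tau$ as well. It is an antiholomorphic involution, and it leaves no annulus invariant. It is therefore a fixed point free isometry of the hyperbolic metric of $S_t$.

As $t\to0$, the surfaces $S_t$ converge to the stable curve obtained from $\bar X$ by identifying each cusp $c$ with $J(c)$. Under such a degeneration the hyperbolic metrics converge to that of $X$, uniformly on compact subsets of $X$ (see \cite{wo}).

Let $K\subset X$ be the complement of an invariant family of disjoint horoball neighborhoods of the cusps. Let $K'$ be the closed neighborhood of $K$ of radius $nw$. Given $\varepsilon>0$, choose $t$ so small that $K'\subset S_t$, and that lengths in $K'$ measured in $S_t$ are at least $1-\varepsilon$ times those measured in $X$.

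Consider a path in $S_t$ from $p$ to $\tau(p)$. It meets $K$, because no component of $S_t\setminus K$ is invariant. If it stays in $K'$, its length is at least $(1-\varepsilon)\delta(X)$. If it leaves $K'$, it crosses $K'\setminus K$, and its length is at least $(1-\varepsilon)nw$. Hence $\delta(S_t)\geq(1-\varepsilon)nw$, which exceeds $w(\sqrt{g-1}-2)$ for small $\varepsilon$.
\end{proof}

\end{document}
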